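\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title[Testing conditions for rough maximal singular integrals]{A necessary and sufficient condition for the weak type $(1,1)$ bound of maximal truncated singular integrals with rough kernels}
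\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{singular integrals, rough kernels, weak type $(1,1)$, $T1$ theorem, variation, jump inequalities}

\begin{abstract}
Let $\Omega\in L\log L(\Sp)$ and let $K$ be a Calder\'on--Zygmund kernel with Dini regularity. We show that the maximal truncated operator with kernel $\Omega(x-y)K(x,y)$ is of weak type $(1,1)$ if and only if some $L^2$ bounded operator has this kernel, and if and only if the integrals of the kernel over annuli satisfy a testing condition. The $L^2$ boundedness of the maximal operator, which is assumed in the recent criterion of Lai and Xu for H\"older kernels, becomes a conclusion. We also characterize the weak type $(1,1)$ variation and jump inequalities for the truncations, and verify them for Calder\'on commutators of all orders.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

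Throughout, $d\ge2$ and $\Omega$ is homogeneous of degree zero on $\R^d\setminus\{0\}$ and integrable on $\Sp$. When $\Omega$ has mean zero, the kernel $\Omega(x-y)|x-y|^{-d}$ defines the rough homogeneous singular integral.

For $\Omega\in L\log L(\Sp)$, Calder\'on and Zygmund \cite{CZ} showed in 1956 that this operator and its maximal truncation are bounded on $L^p$, $1<p<\infty$. The weak type $(1,1)$ bound for the operator itself is due to Seeger \cite{Se}, after planar results of Christ and Rubio de Francia \cite{CR} and of Hofmann \cite{Ho88}. Lai \cite{Lai} proved it for the maximal truncation in 2025. In 2026, Bhojak and Shrivastava \cite{BS} proved it for the variation and jump operators, whose $L^p$ theory is in \cite{JSW,DHL}.

We consider the non-convolution kernel $\cK(x,y)=\Omega(x-y)K(x,y)$ and the operators
\[
T_tf(x)=\int_{|x-y|>t}\cK(x,y)f(y)\,dy,\qquad T_{\Omega,*}f=\sup_{t>0}|T_tf|.
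\]
Here $K$ is measurable and satisfies
\begin{gather}
|K(x,y)|\le C_1|x-y|^{-d},\label{size}\\
|K(x_1,y)-K(x_2,y)|+|K(y,x_1)-K(y,x_2)|\le\omega\Big(\frac{|x_1-x_2|}{|x_1-y|}\Big)|x_1-y|^{-d}\label{reg}
\end{gather}
for $2|x_1-x_2|\le|x_1-y|$, with a nondecreasing function $\omega\ge0$. We assume that
\[
C_K=C_1+\int_0^1\omega(u)\frac{du}u,\qquad
C_\Omega=\inf\Big\{c>0:\int_{\Sp}\frac{|\Omega|}c\log\Big(e+\frac{|\Omega|}c\Big)d\theta\le1\Big\}
\]
are finite. That is, $K$ is a Dini kernel and $\Omega\in L\log L(\Sp)$. No cancellation is required of $\Omega$.

Two criteria are known for H\"older kernels, $\omega(u)=Cu^\gamma$. Ding and Lai \cite{DL} proved that the principal value operator is of weak type $(1,1)$ if it is bounded on $L^2$. Lai and Xu \cite{LX} proved that $T_{\Omega,*}$ is of weak type $(1,1)$ if $T_{\Omega,*}$ \emph{itself} is bounded on $L^2$. For smooth $\Omega$, Cotlar's inequality deduces the second hypothesis from the first, and the $T1$ theorem of David and Journ\'e \cite{DJ} reduces the first to a condition on the kernel. Both arguments use regularity of the whole kernel $\cK$. We show that both conclusions survive for every $\Omega\in L\log L(\Sp)$.

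For $0<\alpha\le\beta<\infty$, let $T_{\alpha,\beta}$ have kernel $\cK(x,y)\chi_{\{\alpha<|x-y|\le\beta\}}$. A prime denotes the transpose. Thus $T_{\alpha,\beta}1$ and $T_{\alpha,\beta}'1$ are the integrals of $\cK$ over an annulus in one of its two variables. Set
\[
\ft=\sup_{Q}\ \sup_{0<t<\ell(Q)}\frac1{|Q|}\int_Q\big(|T_{t,\ell(Q)}1|+|T'_{t,\ell(Q)}1|\big)\,dx,
\]
where $Q$ runs over the dyadic cubes. For smooth kernels, conditions of this form appear in \cite[Chapter VII]{St}. We say that a bounded operator $T$ on $L^2$ \emph{has kernel} $\cK$ if $Tf(x)=\int\cK(x,y)f(y)\,dy$ for every compactly supported $f\in L^2$ and almost every $x$ outside its support.

\begin{theorem}\label{thm1}
Let $d\ge2$, let $\Omega\in L\log L(\Sp)$, and let $K$ satisfy \eqref{size} and \eqref{reg} with $C_K<\infty$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\ft<\infty$.
\item Some bounded operator on $L^2(\R^d)$ has kernel $\cK$.
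\item $T_{\Omega,*}$ is of weak type $(1,1)$.
\item $T_{\Omega,*}$ is bounded on $L^p(\R^d)$ for some, or equivalently for all, $1<p<\infty$.
\end{enumerate}
Moreover, with constants depending only on $d$,
\[
\|T_{\Omega,*}\|_{L^1\to L^{1,\infty}}+C_\Omega C_K\approx\ft+C_\Omega C_K.
\]
\end{theorem}

The theorem of \cite{LX} is the implication from (iv) with $p=2$ to (iii), for H\"older kernels. Theorem \ref{thm1} shows in particular that the hypothesis of Ding and Lai already gives the conclusion of Lai and Xu. Neither the $L\log L$ condition nor the Dini condition can be relaxed, in the sense explained in Section \ref{s:sharp}.

Our second result replaces the supremum by stronger quantities. A \emph{system of increments} of a family $X=(X_t)$ is a finite sequence $X_{t_i}-X_{s_i}$ with $s_1<t_1\le s_2<t_2\le\cdots$. Let $V_rX$ be the supremum of the $\ell^r$ norms of these systems. Let $N_aX$ be the supremum of the number of terms of modulus greater than $a$ in a system, and put $\cJ_aX=a(N_aX)^{1/2}$.

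The symbol $\cV$ stands either for $V_r$ with a fixed $2<r<\infty$, or for $\cJ_a$. In the second case, \emph{every bound is understood to be uniform in $a>0$}. Let $\fv$ be the least constant such that
\[
\int_Q\big(\cV(T_{t,\ell(Q)}1:0<t\le\ell(Q))\big)^2dx\le\fv^2|Q|\qquad\text{for all dyadic cubes }Q.
\]

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\ft+\fv<\infty$.
\item $f\mapsto\cV(T_tf:t>0)$ is of weak type $(1,1)$.
\item $f\mapsto\cV(T_tf:t>0)$ is bounded on $L^p(\R^d)$ for some, or equivalently for all, $1<p<\infty$.
\end{enumerate}
The weak type norm $W$ in {\rm(ii)} satisfies $W+C_\Omega C_K\approx\ft+\fv+C_\Omega C_K$, with constants depending only on $d$ and $r$.
\end{theorem}

When these conditions hold, $\lim_{t\to0}T_tf$ exists almost everywhere for all $f\in L^p$, $1\le p<\infty$. For the homogeneous singular integral we have $\ft=\fv=0$, and Theorem \ref{thm2} gives the result of \cite{BS}. Section \ref{s:app} treats three further classes, which include all the examples of \cite{LX}.

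\medskip\noindent\textbf{Singular integrals of Muckenhoupt type.}
For $K(x,y)=|x-y|^{-d-i\gamma}$ the testing constants can be computed. This example shows that the condition on $\fv$ cannot be omitted.

\medskip\noindent\textbf{Calder\'on commutators of every order.}
For these operators, and $\Omega\in L\log L(\Sp)$ with the usual vanishing moments, we obtain the maximal, variation and jump inequalities, both on $L^p$ and at $p=1$. For earlier $L^p$ variational estimates for the first commutator, see \cite{CDHX}.

\medskip\noindent\textbf{Commutators of Baj\v sanski--Coifman type.}
We obtain the same conclusions for the operators of \cite{BC}, whose kernels contain a Taylor remainder.

\medskip
Let us indicate the closest related work and the ideas we borrow. Criteria of $T1$ type for the $L^p$ boundedness of rough non-convolution operators go back to Christ and Journ\'e \cite{CJ} and Hofmann \cite{Ho95}. For $\Omega\equiv1$, the $T1$ theorem under the Dini condition is a recent result of Li \cite{Li}. Variational estimates for regular kernels with vanishing integrals over annuli are in \cite{CH,ZK}. Comparing truncations with a dyadic martingale is the method of \cite{JKRW,JSW}, and doubly exponential approximations of a rough kernel are used in \cite{HRT}. Our estimate for the bad function rests on Seeger's decomposition in directions \cite{Se}, which we use in a dual form. Its linearization is a variant of the layer arguments of \cite{KL,Lai,BS,LX}. The main new ingredient is the identity \eqref{cotlar} below. It replaces Cotlar's inequality, and its remainder satisfies a jump inequality with no cancellation hypothesis on $\cK$.

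Section \ref{s:red} deduces both theorems from three propositions, which are proved in Sections \ref{s:osc}, \ref{s:rem} and \ref{s:bad}. Section \ref{s:app} contains the applications and the examples on sharpness. Appendix \ref{s:A} lists the classical results we quote and proves some elementary facts about $\cV$. We use the following notation.
\begin{itemize}
\item $\cD_k$ is the set of dyadic cubes of side length $\ell(Q)=2^k$, and $3Q$ is the concentric triple of $Q$.
\item $E_k$ averages over the cubes of $\cD_k$, and $\Delta_k=E_{k-1}-E_k$.
\item $\cI_k=(2^{k-1},2^k]$, and $\bE_t=E_k$ for $t\in\cI_k$.
\item $M$ is the Hardy--Littlewood maximal operator. For $\Gamma$ homogeneous of degree zero, $M_\Gamma f(x)=\sup_{u>0}u^{-d}\int_{|z|\le u}|\Gamma(z)f(x-z)|\,dz$ and $\|\Gamma\|_1=\|\Gamma\|_{L^1(\Sp)}$.
\item $\mathrm{BMO}$ means dyadic BMO. The paraproduct is $\Pi_gf=\sum_kE_kf\,\Delta_kg$, and its transpose is $\Pi_g'f=\sum_kE_k(\Delta_kf\,\Delta_kg)$.
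\item Unless stated otherwise, implicit constants depend only on $d$, and on $p$ and $r$ where these occur.
\end{itemize}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}: reductions}\label{s:red}

\subsection{Normalization}
By homogeneity we assume $C_\Omega=C_K=1$ until the end of Section \ref{s:bad}. The hypotheses are invariant under transposition. Applying \eqref{reg} twice gives
\begin{equation}\label{reg2}
|K(x+u,y+v)-K(x,y)|\lesssim\omega(\delta)|x-y|^{-d}\quad\text{if }|u|,|v|\le\tfrac\delta4|x-y|,\ 0<\delta\le\tfrac12.
\end{equation}

Let $f\in L^p$, $1\le p<\infty$. For a ball $B$ and $\theta\in\Sp$ we have $\int_0^\infty\|f\|_{L^1(B-u\theta)}^p\,du\le C_B\|f\|_p^p$. By polar coordinates and H\"older's inequality, the integrals $T_tf(x)$ therefore converge absolutely for almost every $x$. They are continuous in $t$ and tend to zero as $t\to\infty$. All families below are continuous on each $\cI_k$ for almost every $x$, so suprema may be restricted to rational times.

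For a family of functions $X=(X_t(x))$ we write
\[
X^*=\sup_t|X_t|,\qquad[X]=\|\cV X\|_2,\qquad\|X\|_\cV=\|X^*\|_2+[X].
\]
In the case of jumps, $[X]$ means $\sup_a\|\cJ_aX\|_2$. We often use the pointwise inequalities
\begin{equation}\label{V2}
\cV X\le V_2X\le V_1X,\qquad(V_2X)^2\le2X^*\,V_1X.
\end{equation}

\subsection{Three estimates that need no cancellation}
Call an integral operator $U$ \emph{$\Lambda$-dominated} if its kernel is bounded in modulus by $w(x-y)$, where $\|w\|_{L^1(\R^d)}\le\Lambda$. Let $U_t$ be obtained by restricting the kernel to $|x-y|>t$, and put
\[
H_U=\sum_k\Delta_k(U-U_{2^k})\Delta_k.
\]
We define an operator $D^U$ and a family $R^Uf=(R_t^Uf)_{t>0}$ by the identities
\begin{align}
U&=\Pi_{U1}+\Pi'_{U'1}+H_U+D^U,\label{T1}\\
U_tf&=\bE_tUf+(\bE_tf)(U_t1-\bE_tU1)-\bE_t\big((f-\bE_tf)\,U'1\big)+R^U_tf.\label{cotlar}
\end{align}
Both remainders depend linearly on $U$, and $(D^U)'=D^{U'}$.

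\begin{proposition}\label{p:rem}
For $U=T_{\alpha,\beta}$ we have $\|D^Uf\|_2+\|R^Uf\|_\cV\lesssim\|f\|_2$, uniformly in $\alpha$ and $\beta$.
\end{proposition}

\begin{proposition}\label{p:bad}
Let $\mathcal Q$ be a family of disjoint dyadic cubes with $\fm=\sum_{Q\in\mathcal Q}|Q|<\infty$. Let $b=\sum_{Q\in\mathcal Q}b_Q$, where $b_Q$ is supported in $Q$, $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$. Then
\[
|\{V_2(T_tb:t>0)>C_d\}|\le C_d\,\fm.
\]
\end{proposition}

For $t\ge0$ let $T^j_t$ have kernel $\cK(x,y)\chi_{\{\max(t,2^{j-1})<|x-y|\le2^j\}}$, so that $T_t=\sum_jT_t^j$ for $t>0$.

\begin{proposition}\label{p:osc}
The operator
\[
Gf=\sum_{s\ge1}\ \sup_{j\in\Z}V_2\big((I-E_{j-s})T^j_tf:t>0\big)
\]
satisfies $\|Gf\|_p\lesssim\|f\|_p$ for $1<p<\infty$.
\end{proposition}

We assume these propositions for the rest of this section.

\subsection{From the testing conditions to $L^2$}
We claim that
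\begin{equation}\label{L2}
\|T_{\Omega,*}f\|_2\lesssim(1+\ft)\|f\|_2,\qquad\|\cV(T_tf)\|_2\lesssim(1+\ft+\fv)\|f\|_2.
\end{equation}
By Fatou's lemma it suffices to prove these bounds for the family $U_tf$, where $U=T_{\alpha,\beta}$.

\medskip\noindent\textbf{Step 1: the operator $U$.}
For $Q\in\cD_k$ we have
\begin{equation}\label{local}
\frac1{|Q|}\int_Q|(U-U_{2^k})1|\le2\ft,\qquad\osc_Q\,U_{2^k}1\lesssim1.
\end{equation}
The first inequality holds because $(U-U_{2^k})1$ is a difference of two functions $T_{t,\ell(Q)}1$ with $t\le\ell(Q)$. For the second, write $U_{2^k}1(x)=\int\Omega(z)K(x,x-z)\,dz$, where the annulus of integration does not depend on $x$ and lies in $|z|>2^k$. Use \eqref{size} for $|z|\le8\sqrt d\,2^k$. For the remaining $z$, use \eqref{reg2} with $\delta=4\sqrt d\,2^k/|z|$ and the Dini condition. The same inequalities hold for $U'$. Hence $\|U1\|_{\mathrm{BMO}}+\|U'1\|_{\mathrm{BMO}}\lesssim1+\ft$.

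Next consider the matrix $\int_Q(U-U_{2^k})\chi_P$ with $P,Q\in\cD_{k-1}$. Each row and each column has $O(1)$ nonzero entries. Also
\[
\int_Q\int_{Q^c}|\cK(x,y)|\chi_{\{|x-y|\le2^k\}}\,dy\,dx\lesssim\int_{|z|\le2^k}\frac{|\Omega(z)|}{|z|^d}\,|z|\,2^{k(d-1)}\,dz\lesssim|Q|.
\]
Thus the entries with $P\ne Q$ are $O(|Q|)$, and the diagonal entries equal $\int_Q(U-U_{2^{k-1}})1+O(|Q|)$. By \eqref{local}, $E_{k-1}(U-U_{2^k})E_{k-1}$ has norm $O(1+\ft)$ on $L^2$. By orthogonality, so has $H_U$. Now \eqref{T1}, Lemma \ref{l:classical}(b) and Proposition \ref{p:rem} give $\|U\|_{L^2\to L^2}\lesssim1+\ft$.

\medskip\noindent\textbf{Step 2: the truncations of $U$.}
The first and last terms on the right of \eqref{cotlar} have norm $\|\cdot\|_\cV$ at most $C(1+\ft)\|f\|_2$, by Step 1, Lemma \ref{l:classical}(a) and Proposition \ref{p:rem}. For the third term put $g=U'1$. Then
\[
E_k\big((f-E_kf)g\big)=\sum_{i\le k}E_k(\Delta_if\,\Delta_ig)=E_k\Pi_g'f-\sum_{i>k}E_i(\Delta_if\,\Delta_ig).
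\]
The first part is a martingale. The supremum and the $1$-variation of the second part are at most $\sum_iE_i|\Delta_if\,\Delta_ig|$. The integral of this sum against $h\ge0$ is at most $\|f\|_2\|\Pi_gh\|_2$, by the Cauchy--Schwarz inequality. So the third term obeys the same bound.

It remains to treat $(\bE_tf)Y_t$, where $Y_t=U_t1-\bE_tU1$. For $t\in\cI_k$,
\[
Y_t=(U_t-U_{2^k})1+(I-E_k)U_{2^k}1-E_k(U-U_{2^k})1=O(1+\ft)
\]
by \eqref{size} and \eqref{local}. This proves the first estimate in \eqref{L2}.

For the second, fix a dyadic cube $Q$ and restrict to $x\in Q$ and $t\le\ell(Q)$. Each nonzero increment of $U_t1$ is an increment of $T_{t,\ell(Q)}1$ over a subinterval. The increments of $\bE_tU1$ are those of $\bE_t(\chi_Q(U1-c_Q))$, where $c_Q$ is the mean of $U1$ on $Q$. By the definition of $\fv$ and Lemmas \ref{l:classical}(a), (b) and \ref{l:calc}(a),
\[
[(\chi_QY_t)_{t\le\ell(Q)}]\lesssim(1+\ft+\fv)|Q|^{1/2}.
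\]
The product estimate of Lemma \ref{l:calc}(c) completes the proof of \eqref{L2}.

\subsection{From $L^p$ to weak type $(1,1)$}\label{ss:down}
Suppose that $T_{\Omega,*}$ or $f\mapsto\cV(T_tf)$ has norm $W_p$ on $L^p$ for some $1<p<\infty$. Take the Calder\'on--Zygmund decomposition $f=g+b$ of $f\in L^1$ at height $h=c\lambda/(1+W_p)$, where $c=c(d)$ is small. Then $\|g\|_p^p\lesssim h^{p-1}\|f\|_1$, and Proposition \ref{p:bad} applies to $b/(2^{d+1}h)$ with $\fm\le\|f\|_1/h$.

We have $T_{\Omega,*}b\le V_2(T_tb)$ and
\[
V_r(X+Y)\le V_rX+V_2Y,\qquad\cJ_a(X+Y)\le2\cJ_{a/2}X+2V_2Y.
\]
So the set where the operator applied to $f$ exceeds $\lambda$ has measure
\[
\lesssim\lambda^{-p}W_p^p\,h^{p-1}\|f\|_1+h^{-1}\|f\|_1\lesssim(1+W_p)\lambda^{-1}\|f\|_1.
\]

\subsection{From weak type $(1,1)$ to $L^p$}\label{ss:up}
Suppose that one of the same operators has weak type norm $W$. In every case $T_{\Omega,*}$ has weak type norm at most $2W$. Indeed $T_{\Omega,*}f\le V_r(T_tf)$, and $T_{\Omega,*}f>\lambda$ implies $\cJ_\lambda(T_tf)\ge\lambda$.

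Let $\Phi X$ be $X^*$ or $V_rX$ in the first two cases. In the case of jumps, let $\Phi X$ be the supremum of $(\sum_i\min\{(|z_i|-a)_+,a\}^2)^{1/2}$ over all systems of increments $(z_i)$. Then $\frac12\cJ_{2a}X\le\Phi X\le\cJ_aX$.

Let $U=T_{\alpha,\beta}$, where $\alpha$ and $\beta$ are powers of two. Thus $U_t=\sum_jT^j_t$, with $j$ restricted to a finite interval in this subsection. For $f\in L^p$ put $F=\Phi(U_tf)$, which belongs to $L^p$. On a cube $Q\in\cD_k$ write $U_tf=X_t+Y_t+Z_t$, where
\[
X_t=\sum_{j>k}E_kT_t^jf,\qquad Y_t=\sum_{j>k}(I-E_k)T_t^jf,\qquad Z_t=\sum_{j\le k}T_t^j(f\chi_{3Q}).
\]
The family $X$ does not depend on $x\in Q$, and $Y^*\le V_2Y\le Gf$. Moreover $X_t$ is constant for $t\le2^k$, while $Z_t=0$ for $t\ge2^k$. At most one increment in a system crosses the time $2^k$, and $u\mapsto\min\{(u-a)_+,a\}$ is $1$-Lipschitz. In all three cases it follows that
\[
|F-\Phi X|\le Gf+\Phi Z+Z^*\qquad\text{on }Q.
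\]
By hypothesis, $\|\Phi Z+Z^*\|_{L^{1,\infty}}\lesssim W\|f\chi_{3Q}\|_1$. Kolmogorov's inequality gives
\[
\frac1{|Q|}\int_Q\big|F^{1/2}-(\Phi X)^{1/2}\big|\lesssim\inf_Q\,(W\,Mf+MGf)^{1/2}.
\]
Apply Lemma \ref{l:classical}(c) to $F^{1/2}\in L^{2p}$, and then Proposition \ref{p:osc}. We get $\|F\|_p\lesssim(1+W)\|f\|_p$ for every $1<p<\infty$. Finally let $\alpha\to0$ and $\beta\to\infty$.

\subsection{Conclusion}
On a dyadic cube $Q$ we have $T_{t,\ell(Q)}1=T_t\chi_{3Q}-T_{\ell(Q)}\chi_{3Q}$, and likewise for the transpose. Hence $\ft\lesssim\sup_t\|T_t\|_{L^2\to L^2}$, and $\fv$ is at most a constant times the $L^2$ norm of $f\mapsto\cV(T_tf)$. Together with \eqref{L2} and Sections \ref{ss:down} and \ref{ss:up}, this proves Theorem \ref{thm2}. It also proves Theorem \ref{thm1} apart from condition (ii).

If $\ft<\infty$, any weak operator limit point of $T_t$ as $t\to0$ has kernel $\cK$. Conversely, let a bounded operator $T$ have kernel $\cK$, and let $f\in L^2$ be compactly supported. For $t\in\cI_k$ and $Q\in\cD_k$,
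\[
|T_tf-Tf+T(f\chi_{3Q})|\lesssim M_\Omega f\qquad\text{almost everywhere on }Q.
\]
Square, integrate over $Q$ and sum over $Q\in\cD_k$. This gives $\|T_t\|_{L^2\to L^2}\lesssim1+\|T\|_{L^2\to L^2}$, so $\ft<\infty$. \qed

\section{Smoothing the kernel and proof of Proposition \ref{p:osc}}\label{s:osc}

\subsection{The approximating kernels}
Fix a smooth $\eta\ge0$ with integral one, supported in $|u|\le1/4$. For an integer $q\ge1$ put $\Omega^q=\Omega\chi_{\{|\Omega|\le2^q\}}$,
\[
K^q(x,y)=\iint K\big(x+2^{-q}|x-y|u,\ y+2^{-q}|x-y|v\big)\eta(u)\eta(v)\,du\,dv,
\]
and $\cK^q(x,y)=\Omega^q(x-y)K^q(x,y)$. For $q=0$ we let all three be zero. Changing variables so that derivatives fall on $\eta$, we find
\begin{equation}\label{Kq}
|K^q(x,y)|\lesssim|x-y|^{-d},\qquad|\nabla_{x,y}K^q(x,y)|\lesssim2^q|x-y|^{-d-1}.
\end{equation}
Let $\Gamma_0=3|\Omega|$ and $\Gamma_q=|\Omega-\Omega^q|+\omega(2^{-q})|\Omega|$ for $q\ge1$. Put $\varepsilon_q=\|\Gamma_q\|_1+2^{-q}$, which is a nonincreasing sequence. By \eqref{reg2} and the normalization,
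\begin{equation}\label{error}
|\cK(x,y)-\cK^q(x,y)|\lesssim\frac{\Gamma_q(x-y)}{|x-y|^d},\qquad\sum_{q\ge0}\varepsilon_q\lesssim1.
\end{equation}
We write $S^j_t$ for the operator $T_t^j$ with $\cK$ replaced by $\cK^q$. The value of $q$ will be specified each time.

\subsection{Integrals along rays}
The kernels $\cK^q$ are controlled by the sublinear operators
\[
\cA_j\psi(x)=\int_{\Sp}\ \sup_{0<h\le1}\Big|\int_0^h\psi(x+2^ju\theta)\,du\Big|\,d\theta.
\]

\begin{lemma}\label{l:ray}
Let $S$ have kernel $\cK^q\chi_{\{\alpha<|x-y|\le\beta\}}$, where $2^{j-1}\le\alpha\le\beta\le2^j$. Let $e$ be constant on the cubes of $\cD_j$, with $|e|\le1$. Then
\[
|S(e\psi)|+|S'(e\psi)|\lesssim4^q\cA_j\psi.
\]
\end{lemma}

\begin{proof}
In polar coordinates, either term has the form $\int_{\Sp}\int_0^1w_{x,\theta}(u)\psi(x+2^ju\theta)\,du\,d\theta$. A segment of length $2^j$ meets $O(1)$ cubes of $\cD_j$. By \eqref{Kq}, the supremum and the total variation of $w_{x,\theta}$ are therefore $O(4^q)$. Integrate by parts in $u$.
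\end{proof}

\begin{lemma}\label{l:smooth}
For $i\le j$ we have $\|\cA_j(I-E_i)f\|_2\lesssim2^{(i-j)/4}\|f\|_2$.
\end{lemma}

\begin{proof}
By dilation we may take $j=0$. Let $\psi=(I-E_i)f$. Poincar\'e's inequality gives $|\int\psi g|\lesssim2^i\|f\|_2\|\nabla g\|_2$, that is, $\||\xi|^{-1}\widehat\psi\|_2\lesssim2^i\|f\|_2$. Hence $\int|\widehat\psi|^2|\xi|^{-1}d\xi\lesssim2^i\|f\|_2^2$. Since $\int_{\Sp}\min(h,|\theta\cdot\xi|^{-1})^2d\theta\lesssim h/|\xi|$, Plancherel's theorem yields
\[
\int_{\Sp}\Big\|\int_0^h\psi(\cdot+u\theta)\,du\Big\|_2^2\,d\theta\lesssim h2^i\|f\|_2^2.
\]
Split $[0,1]$ into intervals of length $h=2^{\lfloor i/2\rfloor}$. The supremum in $\cA_0\psi(x)$ is at most the sum of the moduli of the integrals over these intervals, plus $(h\int_0^1|\psi(x+u\theta)|^2du)^{1/2}$. Thus
\[
\|\cA_0\psi\|_2\lesssim\big(h^{-1}(h2^i)^{1/2}+h^{1/2}\big)\|f\|_2\lesssim2^{i/4}\|f\|_2.\qedhere
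\]
\end{proof}

\subsection{Proof of Proposition \ref{p:osc}}
Fix $s\ge1$ and take $q=\lfloor s/32\rfloor$. Uniformly in $j$,
\begin{equation}\label{V1}
V_1\big((I-E_{j-s})(T^j_t-S^j_t)f\big)\lesssim MM_{\Gamma_q}f,\qquad V_1\big((I-E_{j-s})S^j_tf\big)\lesssim MM_\Omega f.
\end{equation}
By Lemma \ref{l:classical}(d), the first majorant has $L^p$ norm $O(\varepsilon_q\|f\|_p)$. This is summable in $s$ by \eqref{error}. In view of \eqref{V2} and H\"older's inequality, it suffices to show that
\[
g_sf=\sup_{j,t}|(I-E_{j-s})S_t^jf|
\]
satisfies $\|g_sf\|_p\lesssim2^{-c_ps}\|f\|_p$ with $c_p>0$. The sublinear operators $g_s$ are uniformly bounded on each $L^p$, by \eqref{V1}. By interpolation we need only treat $p=2$.

Let $l=j-\lfloor s/2\rfloor$ and split $f=E_lf+\sum_{i\le l}\Delta_if$. By Lemmas \ref{l:ray} and \ref{l:smooth}, the contribution of the second part to $\|g_sf\|_2$ is at most
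\[
C4^q\Big(\sum_j\Big(\sum_{i\le j-\lfloor s/2\rfloor}2^{(i-j)/4}\|\Delta_if\|_2\Big)^2\Big)^{1/2}\lesssim4^q2^{-s/8}\|f\|_2.
\]
For the first part, let $x,x'$ lie in one cube of $\cD_{j-s}$. Since $E_lf$ is constant on the cubes of $\cD_l$,
\[
2^{-jd}\int_{|z|\le2^j}|E_lf(x-z)-E_lf(x'-z)|\,dz\lesssim2^{j-s-l}Mf(x).
\]
Now $S^j_tE_lf(x)=\int\Omega^q(z)K^q(x,x-z)E_lf(x-z)\,dz$, over an annulus independent of $x$. Using \eqref{Kq} we get $|S^j_tE_lf(x)-S^j_tE_lf(x')|\lesssim4^q2^{-s/2}Mf(x)$. Altogether $\|g_sf\|_2\lesssim2^{-s/16}\|f\|_2$. \qed

\section{Proof of Proposition \ref{p:rem}: the two remainders}\label{s:rem}

We cut the kernel into blocks of consecutive scales. On one block, the remainders are estimated by the size of the kernel alone. The terms removed in \eqref{T1} and \eqref{cotlar} make different blocks almost orthogonal.

\subsection{Decomposition into blocks}
Every $\Lambda$-dominated operator $U$ satisfies
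\begin{equation}\label{trivial}
\|D^Uf\|_2+\|R^Uf\|_\cV\lesssim\Lambda\|f\|_2.
\end{equation}
For $D^U$ this is clear, since $|U1|,|U'1|\le\Lambda$. For $R^U$, rewrite \eqref{cotlar} as
\begin{equation}\label{R}
R^U_tf=U_tf-\bE_t(Uf-fU'1)-(\bE_tf)\big(U_t1-\bE_t(U1-U'1)\big).
\end{equation}
If $w$ dominates the kernel, the supremum and the $1$-variation of $U_tf$ are at most $w*|f|$, and those of $U_t1$ are at most $\Lambda$. The second term of \eqref{R} is a martingale. The third is covered by Lemma \ref{l:calc}(c), whose hypothesis follows from Lemma \ref{l:classical}(a) applied to $\chi_Q(U1-U'1)$.

For $L\in\{1,2,4,\dots\}$ and $n\in\Z$, let $U^{L,n}$ have kernel
\[
(\cK^L-\cK^{\lfloor L/2\rfloor})(x,y)\,\chi_{\{2^{nL}<|x-y|\le2^{(n+1)L}\}}\,\chi_{\{\alpha<|x-y|\le\beta\}}.
\]
For each $L$ only finitely many of these operators are nonzero. By \eqref{error}, each is $C\Lambda_L$-dominated, where
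\[
\Lambda_L=L\varepsilon_{\lfloor L/2\rfloor}\ge2^{-L},\qquad\sum_L\Lambda_L\lesssim\sum_q\varepsilon_q\lesssim1.
\]
The difference $T_{\alpha,\beta}-\sum_{L\le L_0}\sum_nU^{L,n}$ is $C\varepsilon_{L_0}\log(\beta/\alpha)$-dominated. By \eqref{trivial}, its remainders tend to zero as $L_0\to\infty$. By Lemma \ref{l:calc}(a), it therefore suffices to prove for each $L$ that
\begin{equation}\label{fixedL}
\Big\|\sum_nD^{U^{L,n}}f\Big\|_2+\Big\|\sum_nR^{U^{L,n}}f\Big\|_\cV\lesssim\Lambda_L\|f\|_2.
\end{equation}
We fix $L$, put $\Lambda=\Lambda_L$, and write $D^n$ and $R^n$ for the remainders of $U^{L,n}$. Set
\[
\delta_n(i)=\dist\big(i,[(n-12)L,(n+1)L]\big),\qquad\mu_n(i,k)=\max\{\delta_n(i),\delta_n(k)\}.
\]
For a family $X$ let $\nu_kX=\sup_{t\in\cI_k}|X_t|+V_2(X_t:t\in\cI_k)$.

\begin{lemma}\label{l:block}
For all $n,i,k\in\Z$,
\[
\|\Delta_kD^n\Delta_if\|_2+\|\nu_k(R^n\Delta_if)\|_2\lesssim\Lambda2^{-\mu_n(i,k)/8}\|\Delta_if\|_2.
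\]
\end{lemma}

\subsection{Proof of \eqref{fixedL}}
Assume Lemma \ref{l:block}. Let $W_n=\{i:\delta_n(i)\le L\}$ and $P_n=\sum_{i\in W_n}\Delta_i$. Let $\chi_n(t)$ be the characteristic function of the interval $\bigcup_{k\in W_n}\cI_k$. The sets $W_n$ are disjoint when $n$ runs through a residue class modulo $16$. By \eqref{trivial}, orthogonality and Lemma \ref{l:calc}(a), (b),
\[
\Big\|\sum_nP_nD^nP_nf\Big\|_2+\Big\|\sum_n\chi_nR^nP_nf\Big\|_\cV\lesssim\Lambda\Big(\sum_n\|P_nf\|_2^2\Big)^{1/2}\lesssim\Lambda\|f\|_2.
\]
Let $z=\sum_n(D^n-P_nD^nP_n)f$ and $Z=\sum_n(R^nf-\chi_nR^nP_nf)$ be what is left. Expand $f=\sum_i\Delta_if$. In $\Delta_kz$, and in $Z_t$ for $t\in\cI_k$, only the terms with $\mu_n(i,k)>L$ occur. Lemma \ref{l:block} gives
\[
\|\Delta_kz\|_2+\|\nu_kZ\|_2\lesssim\Lambda\sum_ic_{ki}\|\Delta_if\|_2,\qquad c_{ki}=2^{-L/24}\sum_n2^{-\delta_n(k)/24}2^{-\delta_n(i)/24}.
\]
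We have $\sum_i2^{-\delta_n(i)/24}\lesssim L$ and $\sum_n2^{-\delta_n(k)/24}\lesssim1$. So the symmetric matrix $(c_{ki})$ has row sums $O(L2^{-L/24})=O(1)$. By Lemma \ref{l:calc}(b) and Schur's test,
\[
\|z\|_2^2+\|Z\|_\cV^2\lesssim\sum_k\big(\|\Delta_kz\|_2^2+\|\nu_kZ\|_2^2\big)\lesssim\Lambda^2\|f\|_2^2.
\]
This proves \eqref{fixedL}.

\subsection{Proof of Lemma \ref{l:block}}
We drop the index $n$ and write $U=U^{L,n}$, $k_-=(n-12)L$ and $k_+=(n+1)L$. Every estimate for $U$ in Steps 1 and 2 also holds for $U'$.

\medskip\noindent\textbf{Step 1: small scales.}
For $l\le k_-$ and $g\in L^2$ we have
\begin{equation}\label{small}
\begin{gathered}
\big\|\sup_t|U_t(I-E_l)g|\big\|_2+\|(I-E_l)Ug\|_2\lesssim\Lambda2^{-\delta(l)/4}\|g\|_2,\\
\|(I-E_l)U1\|_\infty\lesssim\Lambda2^{-\delta(l)}.
\end{gathered}
\end{equation}
Indeed, split the kernel into dyadic annuli and use Lemmas \ref{l:ray} and \ref{l:smooth}. The first norm is at most $\|g\|_2$ times
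\[
C4^L\sum_{j>nL}2^{(l-j)/4}\lesssim2^{-L}2^{-\delta(l)/4}\le\Lambda2^{-\delta(l)/4}.
\]
The second bound follows by duality from the first bound for $U'$. The third holds because $|\nabla U1|\lesssim2^L2^{-nL}$, by \eqref{Kq}.

\medskip\noindent\textbf{Step 2: large scales.}
For $l\ge k_+$ and $g\in L^2$ we have
\begin{equation}\label{large}
\begin{gathered}
\big\|\sup_t|U_tE_lg-(E_lg)U_t1|\big\|_2+\|E_l(Ug-gU'1)\|_2\lesssim\Lambda2^{-\delta(l)/2}\|g\|_2,\\
\|E_l(U1-U'1)\|_\infty\lesssim\Lambda2^{-\delta(l)}.
\end{gathered}
\end{equation}
The kernel of $U$ is supported in $|x-y|\le2^{k_+}$. A translation by $|z|\le2^{k_+}$ moves only a fraction $O(2^{-\delta(l)})$ of a cube $Q\in\cD_l$ outside $Q$. Hence $\|E_lg(\cdot-z)-E_lg\|_2\lesssim2^{-\delta(l)/2}\|g\|_2$, and Minkowski's inequality gives the first bound. The second is dual to the first bound for $U'$. For the third, $\int_Q(U1-U'1)$ is the difference of the integrals of the kernel over $Q\times Q^c$ and over $Q^c\times Q$. Each of these is $O(\Lambda2^{-\delta(l)}|Q|)$.

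\medskip\noindent\textbf{Step 3: the remainder $D$.}
From now on let $f=\Delta_if$, so that $E_{i-1}f=f$ and $E_if=0$. By \eqref{T1},
\[
Df=Uf-(I-E_{i-1})(fU1)-E_i(fU'1)-\Delta_i(U-U_{2^i})f.
\]
We have $U_{2^i}=U$ for $i<k_-$ and $U_{2^i}=0$ for $i>k_+$. Therefore
\[
Df=\begin{cases}
U(I-E_i)f-f\,(I-E_{i-1})U1-E_i\big(f\,(I-E_i)U'1\big),&i<k_-,\\
(I-E_{i-1})(Uf-fU1)+E_i(Uf-fU'1),&i>k_+.
\end{cases}
\]
By \eqref{trivial}, \eqref{small} and \eqref{large}, $\|D\Delta_i\|_{L^2\to L^2}\lesssim\Lambda2^{-\delta(i)/4}$ for all $i$. By transposition, $\|\Delta_kD\|_{L^2\to L^2}\lesssim\Lambda2^{-\delta(k)/4}$. This proves the assertion about $D$.

\medskip\noindent\textbf{Step 4: the remainder $R$.}
Let $\mu=\mu(i,k)$. We first show that
\begin{equation}\label{supR}
\big\|\sup_{t\in\cI_k}|R_tf|\big\|_2\lesssim\Lambda2^{-\mu/4}\|f\|_2.
\end{equation}
For $\mu=0$ this follows from \eqref{trivial}. For $\mu>0$ and $t\in\cI_k$ we use \eqref{R} in four cases.
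\begin{enumerate}[(1)]
\item If $\mu=\delta(k)$ and $k<k_-$, then $U_t=U$, and
\[
R_tf=(I-E_k)Uf-(E_kf)(I-E_k)U1+E_k\big(f\,(I-E_k)U'1\big).
\]
\item If $\mu=\delta(k)$ and $k>k_+$, then $U_t=0$, and
\[
R_tf=-E_k(Uf-fU'1)+(E_kf)\,E_k(U1-U'1).
\]
\item If $\delta(i)>\delta(k)$ and $i<k_-$, then $k>i$. So $E_kf=0$, and
\[
R_tf=U_t(I-E_i)f-E_kU(I-E_i)f+E_k\big(f\,(I-E_i)U'1\big).
\]
\item If $\delta(i)>\delta(k)$ and $i>k_+$, then $k<i$. So $E_kf=f=E_{i-1}f$, and
\[
R_tf=(U_tf-fU_t1)-E_k(Uf-fU1).
\]
\end{enumerate}
Apply \eqref{small} with $l=k$ in case (1) and with $l=i$ in case (3). Apply \eqref{large} with $l=k$ in case (2) and with $l=i-1$ in case (4). This proves \eqref{supR}.

Finally, the $1$-variation of $R_tf$ on $\cI_k$ is at most $V_1(U_tf)+|E_kf|\,V_1(U_t1)$, whose $L^2$ norm is $O(\Lambda\|f\|_2)$. By \eqref{V2}, \eqref{supR} and the Cauchy--Schwarz inequality, $\|\nu_k(Rf)\|_2\lesssim\Lambda2^{-\mu/8}\|f\|_2$. This proves Lemma \ref{l:block}, and with it Proposition \ref{p:rem}. \qed

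\section{Proof of Proposition \ref{p:bad}: the bad function}\label{s:bad}

\subsection{Reduction to a maximal estimate}
Put $b_i=\sum_{Q\in\mathcal Q\cap\cD_i}b_Q$. Since the cubes are disjoint, every measurable set $A$ satisfies
\begin{equation}\label{pack}
\sum_{i\le l}\int_A|b_i|\le|\{x:\dist(x,A)\le\sqrt d\,2^l\}|.
\end{equation}
Outside $\bigcup_{Q\in\mathcal Q}3Q$, a set of measure at most $3^d\fm$, we have $T_tb=\sum_{s\ge1}\sum_jT^j_tb_{j-s}$. It suffices to prove that
\begin{equation}\label{goal}
\sum_{s\ge1}\int_FV_2\Big(\sum_jT^j_tb_{j-s}\Big)dx\le C\fm\qquad\text{whenever }|F|\le\fm.
\end{equation}
Indeed, \eqref{goal} shows that $\{V_2(T_tb)>C\}\setminus\bigcup3Q$ has no subset of measure $\fm$.

Fix $F$ and $s$, and take $q=\lfloor s/(72d)\rfloor$. By \eqref{Kq} and \eqref{error},
\[
\sum_j\|V_1((T^j_t-S^j_t)b_{j-s})\|_1\lesssim\varepsilon_q\fm,\qquad\sum_j\|V_1(S^j_tb_{j-s})\|_1\lesssim\fm.
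\]
The first bound is summable in $s$. Put $\rho=2^{-s/(6d)}$ and $\gamma=\rho^{1/3}$, so that $4^q\gamma\le2^{-s/(36d)}$. By \eqref{V2} and the Cauchy--Schwarz inequality, \eqref{goal} follows from
\begin{equation}\label{max}
\int_F\sup_t\Big|\sum_jS^j_tb_{j-s}\Big|\,dx\lesssim4^q\gamma\,\fm.
\end{equation}
The tails of this series are small in $L^1$, so we may assume that only finitely many $b_i$ are nonzero. We deduce \eqref{max} from a linear estimate.

\begin{lemma}\label{l:lin}
Let $t_j\ge0$, and let $e_j$ be constant on the cubes of $\cD_j$ with $|e_j|\le1$. Then
\[
\int_F\Big|\sum_je_jS^j_{t_j}b_{j-s}\Big|\,dx\lesssim4^q\rho\,\fm.
\]
\end{lemma}

\subsection{Linearization: proof of \eqref{max}}
Let $f_j=S_0^jb_{j-s}$. The supremum in \eqref{max} is at most
\begin{equation}\label{two}
\sup_k\Big|\sum_{j\ge k}f_j\Big|+\sup_{j,t}|S_t^jb_{j-s}|.
\end{equation}
For $x\in P\in\cD_j$ put $m_j(x)=|P|^{-1}\int_{3P}|b_{j-s}|$. Then $|f_j|\lesssim2^qm_j$. Let $\sigma_j=\sum_{i\ge j}m_i$ and $\sigma=\sum_im_i$. By \eqref{pack}, $\sum_{i\le j}\int_Pm_i\lesssim|P|$ for $P\in\cD_j$. Hence
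\[
\|\sigma\|_2^2\le2\sum_j\int m_j\sum_{i\le j}m_i\lesssim\sum_j\int m_j\lesssim\fm.
\]
The function $\sigma_j$ is constant on the cubes of $\cD_j$. So Lemma \ref{l:lin} applies to
\[
h_l=\sum_jf_j\,\chi_{\{\sigma_j\le l\gamma\}},\qquad0\le l\le\lceil\gamma^{-2}\rceil.
\]
Suppose $\sigma(x)\le1/\gamma$. Given $k$, take $l=\lceil\sigma_k(x)/\gamma\rceil$. Then $h_l(x)-\sum_{j\ge k}f_j(x)$ is the sum over those $j<k$ with $\sigma_j(x)\le l\gamma$. The corresponding $m_j(x)$ add up to at most $l\gamma-\sigma_k(x)\le\gamma$. If instead $\sigma(x)>1/\gamma$, then $\sigma(x)\le\gamma\sigma(x)^2$. In both cases
\[
\sup_k\Big|\sum_{j\ge k}f_j\Big|\lesssim\sum_l|h_l|+2^q\gamma(1+\sigma^2).
\]
The integral of the right side over $F$ is $\lesssim(\gamma^{-2}4^q\rho+2^q\gamma)\fm\lesssim4^q\gamma\fm$.

We turn to the second term in \eqref{two}. Since $\gamma\ge2^{-s}$, the estimate \eqref{pack} for a spherical shell shows that changing $t$ by at most $\gamma2^j$ changes $S^j_tb_{j-s}(x)$ by $O(2^q\gamma)$. Thus
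\[
\sup_{j,t}|S_t^jb_{j-s}|\lesssim2^q\gamma+\sum_{0\le l\le1/\gamma}\ \sup_j|S^j_{l\gamma2^j}b_{j-s}|.
\]
For any finite sequence $(z_j)$, the maximum of $|z_j|$ is at most the average of $|\sum_j\pm z_j|$ over all choices of signs. By Lemma \ref{l:lin}, the integral over $F$ is $\lesssim(2^q\gamma+\gamma^{-1}4^q\rho)\fm$. This proves \eqref{max}.

\subsection{Proof of Lemma \ref{l:lin}}
By duality we must bound
\[
\sum_j\int b_{j-s}\,(S_{t_j}^j)'(e_j\varphi)\,dy,\qquad|\varphi|\le\chi_F.
\]
Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on the unit ball. Define $\varphi_j$ by $\widehat{\varphi_j}(\xi)=\widehat\phi(2^{j-s/2}\xi)\widehat\varphi(\xi)$, and put $\psi_j=\varphi-\varphi_j$.

\medskip\noindent\textbf{Step 1: low frequencies.}
We have $|\varphi_j|\lesssim1$, $|\nabla\varphi_j|\lesssim2^{s/2-j}$, and
\[
(S^j_{t_j})'(e_j\varphi_j)(y)=\int\Omega^q(z)K^q(y+z,y)\,e_j(y+z)\,\varphi_j(y+z)\,dz,
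\]
over an annulus independent of $y$. Also $\int_{|z|\le2^j}|e_j(y+z)-e_j(y'+z)|\,dz\lesssim2^{j(d-1)}|y-y'|$. By \eqref{Kq}, the displayed function has oscillation $O(4^q2^{-s/2})$ on each cube of $\cD_{j-s}$. Since $\int b_Q=0$, the functions $\varphi_j$ contribute $O(4^q2^{-s/2}\fm)$, which is acceptable.

By Lemma \ref{l:ray}, it remains to prove
\begin{equation}\label{embed}
\sum_j\int|b_{j-s}|\,\cA_j\psi_j\,dy\lesssim\rho\,\fm.
\end{equation}

\medskip\noindent\textbf{Step 2: a band-limited weight on the ray.}
Let $\zeta$ be a Schwartz function on $\R$ with integral one and with $\widehat\zeta$ supported in $[-1,1]$. Put $\tau=\rho^d=2^{-s/6}$ and $\zeta_\tau=\tau^{-1}\zeta(\cdot/\tau)$. For $0<h\le1$ define
\[
g_h(u)=u^{1-d}\chi_{\{\rho<u<h\}},\qquad w_h(u)=u^{d-1}(g_h*\zeta_\tau)(u).
\]
Then $\widehat{w_h}$ is supported in $[-1/\tau,1/\tau]$. The function $g_h$ is supported in $[0,1]$, and its supremum and total variation are $O(\rho^{1-d})$. Therefore
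\begin{equation}\label{wh}
\|w_h-\chi_{[0,h]}\|_1\lesssim\rho+\tau\rho^{1-d}=2\rho,\qquad|w_h(u)|\lesssim\rho^{1-d}\frac{|u|^{d-1}}{(1+|u|)^{d+1}}.
\end{equation}

\medskip\noindent\textbf{Step 3: decomposition in directions.}
Let $\delta=\rho^{2d}=2^{-s/3}$. Choose a maximal $\delta$-separated set $\{\theta_v\}\subset\Sp$, and partition $\Sp$ into measurable sets $\Sigma_v\subset\{|\theta-\theta_v|\le\delta\}$. Let $\Theta_v$ be the Fourier projection onto $\{\xi:|\theta_v\cdot\xi|\le2\delta|\xi|\}$. There are $O(\delta^{1-d})$ such sets, and each $\xi\ne0$ lies in $O(\delta^{2-d})$ of them. Hence
\begin{equation}\label{cones}
\sum_v\|\Theta_v\varphi\|_2\lesssim\delta^{(1-d)/2}\delta^{(2-d)/2}\|\varphi\|_2\le\delta^{3/2-d}\fm^{1/2}.
\end{equation}
If $\theta\in\Sigma_v$, the Fourier transform of $(I-\Theta_v)\psi_j$ vanishes unless $2^j|\theta\cdot\xi|>\delta2^{s/2}=1/\tau$. Consequently, for almost every $y$ and all rational $h$,
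\[
\int_\R\psi_j(y+2^ju\theta)w_h(u)\,du=\int_\R\Theta_v\psi_j(y+2^ju\theta)w_h(u)\,du.
\]
Let $B_{v,i}$ be the tube $\{z:|z\cdot\theta_v|\le2^i,\ |z-(z\cdot\theta_v)\theta_v|\le\delta2^i\}$, and put $\kappa_{v,i}=2^{-id}\chi_{B_{v,i}}$. We have $|\psi_j|\lesssim1$ and $|\Theta_v\psi_j|\lesssim M\Theta_v\varphi$. Using \eqref{wh} and polar coordinates, we obtain almost everywhere
\begin{equation}\label{point}
\cA_j\psi_j\lesssim\rho+\rho^{1-d}\sum_v\sum_{l\ge0}2^{-l}\,\kappa_{v,j+l}*M\Theta_v\varphi.
\end{equation}

For $i\le j$ we have $\kappa_{v,j+l}*\kappa_{v,i+l}\lesssim\delta^{d-1}2^{-(j+l)d}\chi_{2B_{v,j+l}}$. The width of $B_{v,j+l}$ is at least $2^{j-s}$, so \eqref{pack} gives $\sum_{i\le j}\int_{y+2B_{v,j+l}}|b_{i-s}|\lesssim\delta^{d-1}2^{(j+l)d}$. Expanding the square, we find
\[
\Big\|\sum_j\kappa_{v,j+l}*|b_{j-s}|\Big\|_2^2\lesssim\delta^{2(d-1)}\fm.
\]
Now integrate \eqref{point} against $|b_{j-s}|$, sum in $j$, and move the convolutions onto $|b_{j-s}|$. By the Cauchy--Schwarz inequality and \eqref{cones}, the left side of \eqref{embed} is
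\[
\lesssim\rho\,\fm+\rho^{1-d}\,\delta^{d-1}\,\delta^{3/2-d}\,\fm=2\rho\,\fm.
\]
This proves Lemma \ref{l:lin}, and with it Proposition \ref{p:bad}. \qed

\section{Applications of the main theorems}\label{s:app}

In Sections \ref{s:muck}--\ref{s:BC} we assume $\Omega\in L\log L(\Sp)$. Implicit constants may also depend on the parameters $\gamma$, $n$ and $l$. Each kernel $K$ considered there is locally Lipschitz off the diagonal, with $|K|+|x-y||\nabla K|\le C|x-y|^{-d}$. Thus \eqref{size} and \eqref{reg} hold with a linear $\omega$, and only the testing conditions need to be checked.

\subsection{Singular integrals of Muckenhoupt type}\label{s:muck}

\begin{theorem}\label{t:muck}
Let $K(x,y)=|x-y|^{-d-i\gamma}$ with $\gamma\in\R$. Then $T_{\Omega,*}$ is of weak type $(1,1)$ if and only if $\gamma\ne0$ or $\int_{\Sp}\Omega=0$. The operator $f\mapsto\cV(T_tf)$ is of weak type $(1,1)$ if and only if $\int_{\Sp}\Omega=0$, and in that case $\ft=\fv=0$.
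\end{theorem}

\begin{proof}
Here $T_{t,\ell}1=T'_{t,\ell}1=\big(\int_{\Sp}\Omega\big)\int_t^\ell u^{-1-i\gamma}du$. The last integral is bounded in $t$ and $\ell$ exactly when $\gamma\ne0$, and it never converges as $t\to0$. Apply Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

\subsection{Calder\'on commutators of every order}

\begin{theorem}
Let $A_1,\dots,A_n$ be Lipschitz functions, and suppose that $\int_{\Sp}\Omega(\theta)\theta^\nu d\theta=0$ for all multi-indices with $|\nu|=n$. Let
\[
K(x,y)=|x-y|^{-d-n}\prod_{i=1}^n(A_i(x)-A_i(y)).
\]
Then $T_{\Omega,*}$ and $f\mapsto\cV(T_tf)$ are of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, with norms $\lesssim C_\Omega\prod_i\|\nabla A_i\|_\infty$.
\end{theorem}

\begin{proof}
Assume $\|\nabla A_i\|_\infty\le1$. We prove $\ft+\fv\lesssim C_\Omega$ by induction on $n$. The case $n=0$ is contained in Theorem \ref{t:muck}. For $n\ge1$ put
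\[
m^i_{t,\theta}(x)=\frac{A_i(x)-A_i(x-t\theta)}t=\frac1t\int_0^t\theta\cdot\nabla A_i(x-u\theta)\,du.
\]
Integration by parts in the radial variable gives
\[
nT_{t,\ell}1=\int_{\Sp}\Omega(\theta)\Big(\prod_im^i_{t,\theta}-\prod_im^i_{\ell,\theta}\Big)d\theta+\sum_{i=1}^n\sum_{k=1}^dT^{(i,k)}_{t,\ell}(\partial_kA_i).
\]
Here $T^{(i,k)}$ is the commutator of order $n-1$ in which $A_i$ is omitted and $\Omega(\theta)$ is replaced by $\theta_k\Omega(\theta)$.

On a cube $Q$ with $\ell(Q)=\ell$ we may replace $\nabla A_i$ by $\chi_{3Q}\nabla A_i$ on the right. By induction and the main theorems, the last sum then has norm $\|\cdot\|_\cV\lesssim C_\Omega|Q|^{1/2}$. Since $|m^i_{t,\theta}|\le1$, an increment of $\prod_im^i_{t,\theta}$ is at most the sum of the moduli of the increments of the factors. Apply Lemma \ref{l:classical}(a) on lines parallel to $\theta$, and then Lemma \ref{l:calc}(a). This bounds the first term on $Q$ in the same way. The transposed kernel has the same form, so $\ft+\fv\lesssim C_\Omega$.
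\end{proof}

\subsection{Commutators of Baj\v sanski--Coifman type}\label{s:BC}

\begin{theorem}
Let $l\ge1$, and let $A\in C^{l-1}(\R^d)$ have Lipschitz derivatives of order $l-1$. Suppose that $\int_{\Sp}\Omega(\theta)\theta^\nu d\theta=0$ for $|\nu|=l$. Let
\[
K(x,y)=|x-y|^{-d-l}\Big(A(x)-\sum_{|\nu|<l}\frac{\partial^\nu A(y)}{\nu!}(x-y)^\nu\Big).
\]
Then $T_{\Omega,*}$ and $f\mapsto\cV(T_tf)$ are of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$, with norms $\lesssim C_\Omega\sum_{|\nu|=l}\|\partial^\nu A\|_\infty$.
\end{theorem}

\begin{proof}
Let $T^{(\nu)}$ be the homogeneous singular integral with angular part $\theta^\nu\Omega(\theta)$. By Theorem \ref{t:muck} and the main theorems, $\|(T^{(\nu)}_tg)\|_\cV\lesssim C_\Omega\|g\|_2$. Taylor's formula with integral remainder and a dilation give
\begin{align*}
T_{t,\ell}1&=\sum_{|\nu|=l}\frac l{\nu!}\int_0^1u^{l-1}\,T^{(\nu)}_{ut,u\ell}(\partial^\nu A)\,du,\\
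T'_{t,\ell}1&=\sum_{|\nu|=l}\frac l{\nu!}\int_0^1(1-u)^{l-1}\,(T^{(\nu)}_{ut,u\ell})'(\partial^\nu A)\,du.
\end{align*}
On a cube $Q$ with $\ell(Q)=\ell$, replace $\partial^\nu A$ by $\chi_{3Q}\partial^\nu A$. The substitution $t\mapsto ut$ does not change $\cV$. Hence Lemma \ref{l:calc}(a) gives $\ft+\fv\lesssim C_\Omega\sum_{|\nu|=l}\|\partial^\nu A\|_\infty$.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{s:sharp}
Let $\Psi\ge0$ be nondecreasing, with $\Psi(u)=o(u\log u)$ at infinity. Weiss and Zygmund \cite{WZ} constructed, in the plane, an integrable $\Omega$ of mean zero with $\Psi(|\Omega|)\in L^1$, and an $f\in L^1$, such that $T_{\Omega,*}f=\infty$ almost everywhere for $K=|x-y|^{-2}$. Here $\ft=0$. So Theorem \ref{thm1} fails for these larger Orlicz classes.

Now let $\omega$ be concave and nondecreasing, with $\omega(0)=0$ and $\int_0^1\omega(u)\,du/u=\infty$, and take $\Omega\equiv1$. Constants may depend on $\omega$. For $0<\epsilon<1/4$ put $g(y)=(\epsilon-\dist(y,\Z^d))_+$. Fix a Lipschitz function $\phi$ with $\chi_{[1,2]}\le\phi\le\chi_{[1/2,4]}$ and a large integer $j_0=j_0(d)$. Choose $n$ so that $\sum_{j=j_0}^n\omega(2^{-j}\epsilon)\approx\epsilon^{-d/2}$, and set
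\[
K_\epsilon(x,y)=\sum_{j=j_0}^n2^{-jd}\phi(2^{-j}|x-y|)\,\omega(2^{-j}g(y)).
\]
By concavity, $K_\epsilon$ satisfies \eqref{size} and \eqref{reg} with modulus $C\omega$, uniformly in $\epsilon$. Its integrals in $x$ are $O(\epsilon^{-d/2})$ and its integrals in $y$ are $O(\epsilon^{d/2})$. By Schur's test, this positive kernel has norm $O(1)$ on $L^2$.

Let $f$ be the characteristic function of $\{y:g(y)>\epsilon/2,\ |y|<2^{n+3}\}$. Then $\|f\|_1\approx\epsilon^d2^{nd}$, while $\int K_\epsilon(x,y)f(y)\,dy\gtrsim\epsilon^{d/2}$ for $|x|<2^n$. So the weak type norm is $\gtrsim\epsilon^{-d/2}$. For the positive kernel $K=\sum_{m\ge1}2^{-m}K_{8^{-m}}$, the operator $T_{\Omega,*}$ is therefore bounded on $L^2$, and $\ft<\infty$, but it is not of weak type $(1,1)$.

\appendix
\section{Two lemmas}\label{s:A}

The first lemma collects classical results. Part (a) is due to L\'epingle \cite{Le} and Bourgain \cite{Bo}; see \cite{JKRW,JSW,MSZ} for the form with jumps. For (b)--(d) see \cite{Gr,Pe,St}.

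\begin{lemma}\label{l:classical}
Let $1<p<\infty$.
\begin{enumerate}[\rm(a)]
\item $\|(\bE_tf)_{t>0}\|_\cV\lesssim\|f\|_2$. The same holds for the averages $t^{-1}\int_0^tf(x-u)\,du$ on $\R$.
\item $\|\Pi_gf\|_2\lesssim\|g\|_{\mathrm{BMO}}\|f\|_2$. The $L^1$ and $L^2$ mean oscillations define equivalent norms on $\mathrm{BMO}$.
\item If $g\in L^p$, then $\|g\|_p\lesssim\|g^\#\|_p$, where $g^\#(x)=\sup_{Q\ni x}\inf_c|Q|^{-1}\int_Q|g-c|$ and $Q$ is dyadic.
\item $\|M_\Gamma f\|_p\lesssim\|\Gamma\|_1\|f\|_p$.
\end{enumerate}
\end{lemma}

The second lemma concerns sums and products of families. For jumps, part (a) is a special case of a result of Mirek, Stein and Zorin-Kranich \cite{MSZ}.

\begin{lemma}\label{l:calc}
\begin{enumerate}[\rm(a)]
\item If $X=\int X^z\,d\mu(z)$ pointwise, then $[X]\le4\int[X^z]\,d\mu(z)$. This includes countable sums.
\item If $(0,\infty)$ is partitioned into intervals $J_n$, then pointwise
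\[
(\cV X)^2\le\sum_n\big(\cV(X_t:t\in J_n)\big)^2+4\sum_n\sup_{t\in J_n}|X_t|^2.
\]
\item Suppose that $|Y_t(x)|\le\Lambda$, and that $[(\chi_QY_t)_{t\le\ell(Q)}]\le\Lambda|Q|^{1/2}$ for every dyadic cube $Q$. Then $\|((\bE_tf)Y_t)_{t>0}\|_\cV\lesssim\Lambda\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $V_r$ this is Minkowski's inequality. For jumps put $c_z=[X^z]$. We may assume $c_z>0$ and $\int c_z\,d\mu=1$. If an increment of $X$ exceeds $a$ in modulus, then those increments of the $X^z$ that exceed $ac_z/2$ contribute at least $a/2$ to it. Hence
\[
\frac a2N_aX\le\int\sum_{l\ge0}2^lac_z\,N_{2^{l-1}ac_z}X^z\,d\mu(z).
\]
The integral of the right side over $\R^d$ is at most $8/a$.

(b) In a system of increments, each $J_n$ contains an endpoint of at most two increments whose time intervals are not contained in one member of the partition. Estimate these increments by $|X_t-X_s|^2\le2|X_t|^2+2|X_s|^2$.

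(c) We may take $\Lambda=1$. The supremum is at most $CMf$. For $s<t$,
\[
|(\bE_tf)Y_t-(\bE_sf)Y_s|\le|\bE_tf-\bE_sf|+|\bE_tf|\,|Y_t-Y_s|.
\]
Let $\mathcal F_n$ be the set of maximal dyadic cubes on which the mean of $|f|$ exceeds $2^n$. If $2^n<|\bE_tf(x)|\le2^{n+1}$, then $x$ lies in some $Q\in\mathcal F_n$ with $s<t\le\ell(Q)$. Group the increments by this value of $n$, and write $Y^Q=(\chi_QY_t)_{t\le\ell(Q)}$. We obtain
\begin{align*}
\big(V_r((\bE_tf)Y_t)\big)^2&\lesssim\big(V_r(\bE_tf)\big)^2+\sum_n4^n\sum_{Q\in\mathcal F_n}(V_rY^Q)^2,\\
N_a((\bE_tf)Y_t)&\le N_{a/2}(\bE_tf)+\sum_n\sum_{Q\in\mathcal F_n}N_{2^{-n-2}a}Y^Q.
\end{align*}
Integrate, and use Lemma \ref{l:classical}(a) together with $\sum_n4^n\sum_{Q\in\mathcal F_n}|Q|\lesssim\|Mf\|_2^2\lesssim\|f\|_2^2$.
\end{proof}

\end{document}
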